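\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\PPP}{\mathcal P}
\newcommand{\TTT}{\mathcal T}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\wt}[1]{\widetilde{#1}}
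\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Stably permutation Picard lattices]
{Stably permutation Picard lattices of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Picard lattice of a geometrically rational surface is a
stably permutation Galois module if its first cohomology vanishes over every
finite extension of the base field. We also prove the conjecture of Tschinkel
and Yang on stable rationality for all surfaces whose splitting group has a
normal Sylow $2$-subgroup.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group. A \emph{$G$-lattice} is a free $\Z$-module $M$ of
finite rank with an action of $G$. It is a \emph{permutation lattice} if $G$
permutes a basis. It is \emph{stably permutation} if $M\oplus P\cong P'$ for some
permutation lattices $P$ and $P'$, and \emph{invertible} if it is a direct summand
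of a permutation lattice. We say that $M$ \emph{satisfies} (H1) if $H^1(H,M)=0$
for every subgroup $H$ of $G$. We have
\begin{equation}\label{eq:impl}
\text{stably permutation}\;\Longrightarrow\;\text{invertible}
\;\Longrightarrow\;\text{(H1)},
\end{equation}
and neither arrow can be reversed in general~\cite{EM, CTS77}. Even a lattice in
the genus of a permutation lattice can fail to be stably permutation, because of
an ideal class. The gap in the first arrow produces tori that are retract
rational but not stably rational, and such tori were recently used to construct
complex varieties with the same property~\cite{GLX}.

Throughout, $k$ is a perfect field, and a \emph{surface} is a smooth projective
geometrically rational surface $X$ over $k$. We write $\ol X$ for its base change
to $\ol k$. The image $G_X$ of $\Gal(\ol k/k)$ in the automorphism group of
$\Pic(\ol X)$ is the \emph{splitting group} of $X$. We say that $X$ satisfies (H1)
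if the $G_X$-lattice $\Pic(\ol X)$ does. If $X$ is stably rational over $k$, then
$\Pic(\ol X)$ is stably permutation~\cite[Appendix~2.A]{CTS87}. Tschinkel and
Yang~\cite{TY} conjectured that a surface with a $k$-point is stably rational
whenever it satisfies (H1). Their conjecture predicts in particular that, for
surfaces, the three conditions in~\eqref{eq:impl} coincide.

The first stably rational non-rational surfaces were found in~\cite{BCTSS}. For
quartic del Pezzo surfaces, the groups with (H1) were classified in~\cite{KST},
and the conjecture was proved by Tschinkel and Zhang~\cite{TZ}.
Colliot-Th\'el\`ene~\cite{CT} proved it when $G_X$ is cyclic. For del Pezzo
surfaces of lower degree the groups with (H1) are listed in~\cite{TY}, and
Yang~\cite{Yang} found $24$ classes of such groups for conic bundles. To our
knowledge, it has not been known whether (H1) forces the Picard lattice of an
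arbitrary surface to be stably permutation, or even invertible.

We settle this question: the three conditions in~\eqref{eq:impl} are equivalent
for every surface (Theorem~\ref{thm:main}). We also prove the conjecture of
Tschinkel and Yang when $G_X$ has a normal Sylow $2$-subgroup, for example when it
is nilpotent (Theorem~\ref{thm:normal}). For the remaining groups we do not decide
the conjecture itself. The proof for conic bundles requires no list of groups. It
reduces the problem to the blow-up of four points of the plane, by means of
subgroup complexes in the manner of Quillen~\cite{Quillen} and Webb~\cite{Webb}.

\section{Complexes of invertible lattices}
Two invertible $G$-lattices $M$ and $M'$ are called \emph{similar} if
$M\oplus P\cong M'\oplus P'$ for some permutation lattices $P$ and $P'$. The
similarity classes $[M]$ form an abelian group $U(G)$ under direct sum, and
$[M]=0$ means that $M$ is stably permutation. For a subgroup $H$ of $G$, induction
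gives a homomorphism $\Ind_H^G:U(H)\to U(G)$.

All complexes below are bounded. A complex is \emph{contractible} if its identity
is null-homotopic by an equivariant homotopy. For a complex $C$ of invertible
$G$-lattices, we put
$$
\chi(C):=\textstyle\sum_i(-1)^i[C_i]\;\in\;U(G).
$$
If $C$ is contractible, then the sum of its even terms is isomorphic to the sum of
its odd terms, and hence $\chi(C)=0$.

\begin{lemma}\label{lem:sylow}
{\rm (1)} A $G$-lattice is invertible if its restriction to every Sylow subgroup
is invertible. A complex of $G$-lattices is contractible if its restriction to
every Sylow subgroup is contractible.

{\rm (2)} Let $C$ be a complex of invertible $G$-lattices such that the complex of
invariants $C^H$ is exact for every subgroup $H$ of $G$. Then $C$ is contractible.
\end{lemma}

\begin{proof}
(1) For a subgroup $S$, the composite of the natural maps $M\to\Ind_S^G M\to M$ is
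multiplication by $[G:S]$. The indices of the Sylow subgroups have greatest common
divisor $1$. Hence a lattice, or a complex, is a direct summand of the sum of the
objects induced from its restrictions to the Sylow subgroups.

(2) Since $\Hom_G(\Z[G/H],C)=C^H$, the complex $\Hom_G(M,C)$ is exact for every
invertible $M$, and in particular for $M=C_i$. As $C$ is bounded, the total
complex $\Hom_G(C,C)$ is exact. Thus the identity of $C$ is null-homotopic.
\end{proof}

The argument for the next theorem is a variant of the one behind the split exact
sequence of Webb~\cite{Webb}.

\begin{theorem}\label{thm:local}
Let $\PPP$ be a set of $2$-subgroups of $G$ that is closed under conjugation and
under passing to larger $2$-subgroups. Let $C$ be a complex of invertible
$G$-lattices with the following properties.
\begin{itemize}
\item[(i)] If a subgroup $Q$ of prime power order is not in $\PPP$, then $C|_Q$ is
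contractible.
\item[(ii)] If a subgroup $H$ has a normal subgroup that belongs to $\PPP$, then
$\chi(C|_H)=0$ in $U(H)$.
\end{itemize}
Then $\chi(C)=0$ in $U(G)$.
\end{theorem}

\begin{proof}
Let $|\PPP|$ be the simplicial complex whose simplices are the chains
$c=(Q_0<\dots<Q_r)$ in $\PPP$. The group $G$ acts on it by conjugation, and the
stabilizer $G_c$ of a simplex $c$ fixes its vertices. The augmented chain complex
$D$ of $|\PPP|$, with $D_{-1}=\Z$, therefore consists of permutation lattices, and
\begin{equation}\label{eq:euler}
\chi(C\otimes D)=-\chi(C)+\textstyle\sum_c(-1)^{\dim c}\,
\Ind_{G_c}^G\chi(C|_{G_c}),
\end{equation}
where $c$ runs through representatives of the $G$-orbits of simplices. The group
$Q_0$ is a normal subgroup of $G_c$, so the sum in~\eqref{eq:euler} vanishes by
(ii). It remains to prove that $C\otimes D$ is contractible. By
Lemma~\ref{lem:sylow}, we may restrict it to a Sylow subgroup $S$. If
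$S\notin\PPP$, the assertion follows from (i). Suppose that $S\in\PPP$.

For $Q\in\PPP$, the fixed subcomplex $|\PPP|^Q$ is formed by the members $R$ of
$\PPP$ that are normalized by $Q$. It is contractible, by the inclusions
$R\le RQ\ge Q$ (see~\cite[\S1]{Quillen}). We put
$$
Y:=\textstyle\bigcup_{Q\in\PPP,\;Q\le S}\,|\PPP|^Q .
$$
This is the $S$-stable subcomplex of simplices whose stabilizer in $S$ belongs to
$\PPP$. For $H\le S$, the fixed subcomplex $Y^H$ is the union of the
$|\PPP|^{\langle Q,H\rangle}$. Any intersection of these is equal to $|\PPP|^{Q'}$
for some $Q'\le S$ in $\PPP$, and so is contractible. Hence $Y^H$ is contractible
for every $H\le S$. By the equivariant Whitehead theorem~\cite[Chapter~II]{Bredon},
$Y$ is $S$-homotopy equivalent to a point. Its augmented chain complex $D'$ is
thus contractible over $S$, and so is $C\otimes D'$.

The terms of $D/D'$ are sums of lattices $\Z[S/Q]$ with $Q\notin\PPP$, and
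$C\otimes\Z[S/Q]\cong\Ind_Q^S(C|_Q)$ is contractible by (i). A termwise split
extension of contractible complexes is contractible. Applying this first to the
filtration of $D/D'$ by degree, and then to $D'\subset D$, we see that
$C\otimes D$ is contractible over $S$.
\end{proof}

A $G$-lattice $M$ is \emph{quasi-permutation} if there is an exact sequence
$0\to M\to P\to P'\to0$ with permutation lattices $P$ and $P'$. We recall two
facts. The first is the additivity of the flasque class.

\begin{proposition}[\cite{CTS77}, \cite{EM}]\label{prop:quasi}
{\rm (1)} If two of the lattices $M$, $M'$ and $M\oplus M'$ are quasi-permutation,
then so is the third.

{\rm (2)} Every lattice over a cyclic group of order $2$ or $4$ is
quasi-permutation.
\end{proposition}

\begin{lemma}\label{lem:odd}
Let $N$ be a normal subgroup of $G$ of odd order such that $G/N$ is cyclic of
order $2$ or $4$. Let $M'\subset M$ be $G$-lattices. Suppose that $N$ acts
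trivially on $M/M'$, and that $M'\otimes\Z[1/2]$ is a $G$-equivariant direct
summand of $M\otimes\Z[1/2]$. Then $M$ is quasi-permutation if and only if $M'$ is.
\end{lemma}

\begin{proof}
Consider the exact sequence
\begin{equation}\label{eq:odd}
0\longrightarrow (M')^N\longrightarrow M'\oplus M^N\longrightarrow M,
\end{equation}
whose last map is the sum. After localization at any prime $p$, this map has an
equivariant section. For $p$ odd, this is because $M'_{(p)}$ has a complement in
$M_{(p)}$, on which $N$ acts trivially. For $p=2$, let $e$ be the averaging
idempotent of $N$. Then $M_{(2)}=M^N_{(2)}\oplus(1-e)M_{(2)}$, and the second
summand lies in $M'_{(2)}$. Thus the last map of~\eqref{eq:odd} is surjective, and
the class of the resulting extension vanishes at every prime. We obtain
$M\oplus(M')^N\cong M'\oplus M^N$. Since $M^N$ and $(M')^N$ are $G/N$-lattices,
Proposition~\ref{prop:quasi} gives the assertion.
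\end{proof}

\section{Conic bundles}
Let $Z\to\P^1$ be a conic bundle over an algebraically closed field. By this we
mean that $Z$ is a smooth projective surface, and that each fiber is a smooth
rational curve or a union of two $(-1)$-curves meeting transversally. We put
$\Lambda:=\Pic(Z)$, and write $K$ for the canonical class and $F$ for the class of
a fiber. Let $\Delta$ be the set of singular fibers, and $\wt\Delta$ the set of
their components. If we choose a component $\ell_\delta$ of each
$\delta\in\Delta$, then the other component has class $F-\ell_\delta$. Contracting
the $\ell_\delta$, we find a basis $s$, $F$, $\ell_\delta$ $(\delta\in\Delta)$ of
$\Lambda$ and an integer $c$ such that
\begin{equation}\label{eq:basis}
s\cdot F=1,\qquad s\cdot\ell_\delta=0,\qquad
K=-2s+cF+\textstyle\sum_\delta\ell_\delta .
\end{equation}
If $\Delta\ne\emptyset$, we can arrange that $s^2=0$ and $c=-2$, by changing one
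$\ell_\delta$ if necessary and adding a multiple of $F$ to $s$. The triple
$(\Lambda,K,F)$ then depends only on $|\Delta|$.

\begin{definition}
A \emph{conic $G$-lattice with $n$ fibers} is a lattice $\Lambda$ as above, with
$|\Delta|=n$, on which $G$ acts by isometries that fix $K$ and $F$. The action need
not be faithful.
\end{definition}

The elements of $\wt\Delta$ are exactly the classes $\ell$ with $\ell\cdot F=0$ and
$\ell^2=\ell\cdot K=-1$. Hence $G$ acts compatibly on $\wt\Delta$ and $\Delta$. An
element of $G$ \emph{twists} $\delta\in\Delta$ if it interchanges the two
components of $\delta$. For a subgroup $H$ of $G$, we put
$$
\Delta(H):=\{\,\delta\in\Delta\mid \text{some element of $H$ twists $\delta$}\,\}.
$$
This set is stable under the normalizer of $H$. If $h$ twists $\delta$, then so
does every odd power of $h$. Therefore
\begin{equation}\label{eq:union}
\Delta(H)=\textstyle\bigcup_Q\Delta(Q),
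\end{equation}
where $Q$ runs through the $2$-subgroups of $H$.

In the fibers outside $\Delta(H)$, the components $\ell_\delta$ can be chosen so
that $H$ permutes them. Their contraction gives an isomorphism of $H$-lattices
\begin{equation}\label{eq:contract}
\Lambda\cong\Lambda_H\oplus\Z[\Delta\sm\Delta(H)],
\end{equation}
where $\Lambda_H$ is a conic $H$-lattice whose set of fibers is $\Delta(H)$.

Let $\Sigma$ be an $H$-stable subset of $\Delta$. For $h\in H$, we denote by
$\varepsilon_\Sigma(h)$ the sign of the permutation that $h$ induces on the
components of the fibers in $\Sigma$. Let $m$ be the number of $\delta\in\Sigma$
with $h\ell_\delta\ne\ell_{h\delta}$. Then we have
\begin{equation}\label{eq:sign}
\varepsilon_\Sigma(h)=(-1)^m,\qquad
(h-1)\textstyle\sum_{\delta\in\Sigma}\ell_\delta\equiv mF\pmod{2\Lambda}.
\end{equation}
Since $K$ is invariant and $F\notin2\Lambda$, it follows from~\eqref{eq:basis} that
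$\varepsilon_\Delta=1$. The character $\varepsilon_{\Delta\sm\Delta(H)}$ of $H$ is
also trivial, by the choice of components made for~\eqref{eq:contract}.
Consequently,
\begin{equation}\label{eq:notone}
\varepsilon_{\Delta(H)}=1\;\text{ on $H$},\qquad\text{and hence}\qquad
|\Delta(H)|\ne1 .
\end{equation}

\begin{lemma}\label{lem:three}
{\rm (1)} A conic $G$-lattice with three fibers is a permutation lattice. A conic
$G$-lattice with fewer fibers is stably permutation.

{\rm (2)} Suppose that $G$ acts by even permutations on a set of six elements, and
preserves a partition into three pairs. Then this action is the action on
$\wt\Delta$ for a conic $G$-lattice with three fibers.
\end{lemma}

\begin{proof}
For three fibers, we may take for $Z$ the blow-up of $\P^2$ at four general points.
Let $h$ be the class of a line and $e_1,\dots,e_4$ the exceptional classes, so that
$F=2h-\sum e_i$. The $e_i$ are the only classes $e$ with $e^2=e\cdot K=-1$ and
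$e\cdot F=1$. Hence $G$ permutes them and fixes $h$. If there are fewer fibers, we
blow up points on smooth fibers and let $G$ fix the new exceptional classes. This
adds trivial summands to $\Lambda$, and (1) follows.

The symmetric group $\SSS_4$ acts faithfully on the six components $h-e_i-e_j$ by
even permutations that preserve the three pairs. The group of all such
permutations has order $24$, so it is $\SSS_4$. This proves (2).
\end{proof}

\begin{lemma}\label{lem:criterion}
Suppose that $H^1(H,\Lambda)=0$. Let $\Sigma\subset\Delta$ be an $H$-stable subset
with $\varepsilon_\Sigma=1$ on $H$. Then $\Sigma$ either contains $\Delta(H)$ or is
disjoint from it.
\end{lemma}

\begin{proof}
By~\eqref{eq:sign}, the class $x:=\sum_{\delta\in\Sigma}\ell_\delta$ is
$H$-invariant modulo $2\Lambda$. Since $H^1(H,\Lambda)=0$, there is
$y\in\Lambda^H$ with $y\equiv x\pmod{2\Lambda}$. For $\delta\in\Delta(H)$ we have
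$y\cdot\ell_\delta=y\cdot(F-\ell_\delta)$, so that $y\cdot\ell_\delta=(y\cdot F)/2$
does not depend on $\delta$. On the other hand, $x\cdot\ell_\delta$ is odd if and
only if $\delta\in\Sigma$.
\end{proof}

\begin{proposition}\label{prop:2group}
Let $Q$ be a $2$-group, and let $\Lambda$ be a conic $Q$-lattice that satisfies
{\rm (H1)}. Then $|\Delta(Q)|\le3$.
\end{proposition}

\begin{proof}
We first prove that, for every subgroup $Q'$ of index $2$ in $Q$,
\begin{equation}\label{eq:step}
|\Delta(Q)|=2\qquad\text{or}\qquad|\Delta(Q)\sm\Delta(Q')|\le1 .
\end{equation}
Let $\eta:Q\to\{\pm1\}$ be the character with kernel $Q'$, and put
$\Sigma:=\Delta(Q)\sm\Delta(Q')$. The stabilizer $Q_\delta$ of $\delta\in\Sigma$
acts on the two components of $\delta$ through $\eta$, and $Q=Q'Q_\delta$. Thus the
$Q'$-orbit of one component of $\delta$ contains exactly one component of each
fiber in the orbit $Q\delta$, and every element of $Q\sm Q'$ carries it to the set
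of the other components. By~\eqref{eq:sign}, for any $H\le Q$ and any $H$-stable
subset $\Sigma'$ of $\Sigma$, we obtain
\begin{equation}\label{eq:eta}
\varepsilon_{\Sigma'}=\eta^{|\Sigma'|}\quad\text{on $H$}.
\end{equation}

Suppose that $\Sigma$ contains an orbit $O=Q\delta$ with $|O|\ge4$. We choose a
subgroup $H$ of index $2$ in $Q$ that contains $Q_\delta$. Being normal, $H$
contains the stabilizers of all points of $O$, and hence $O\subset\Delta(H)$. Now
$O$ is the union of two $H$-orbits of even cardinality, and by~\eqref{eq:eta}
either of them contradicts Lemma~\ref{lem:criterion}. Therefore all $Q$-orbits in
$\Sigma$ have one or two elements. If $|\Sigma|\ge2$, then $\Sigma$ has a
$Q$-stable subset with two elements, which is equal to $\Delta(Q)$
by~\eqref{eq:eta} and Lemma~\ref{lem:criterion}. This proves~\eqref{eq:step}.

We now use induction on $|Q|$, the case $Q=1$ being trivial. By~\eqref{eq:step},
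we have $|\Delta(Q)|\le4$. Suppose that equality holds. Then, for a subgroup $Q'$
of index $2$, both $\Delta(Q)\sm\Delta(Q')$ and $\Delta(Q')$ have odd cardinality.
Hence $Q$ fixes two distinct fibers $\delta_0,\delta_1\in\Delta(Q)$. It acts on
their components through non-trivial characters $\chi_0$ and $\chi_1$, and we put
$H:=\Ker(\chi_0\chi_1)$. Since $Q$ is not the union of two proper subgroups, some
element twists both $\delta_0$ and $\delta_1$, and this element lies in $H$.
Lemma~\ref{lem:criterion}, applied to the subset $\{\delta_0,\delta_1\}$, gives
$\Delta(H)=\{\delta_0,\delta_1\}$. Thus $H$ has index $2$ in $Q$, and
\eqref{eq:step} fails for $H$. This is a contradiction.
\end{proof}

To a conic $G$-lattice we attach the complex
$$
C(\Lambda):\qquad
\Z[\Delta]\longrightarrow\Z[\wt\Delta]\oplus\Z\longrightarrow\Lambda
\xrightarrow{\;\deg\;}\Z,
$$
placed in degrees $3,2,1,0$. The first map sends $\delta$ to the sum of its two
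components minus the generator of $\Z$. The second map sends a component to its
class and the generator of $\Z$ to $F$. Finally, $\deg x:=x\cdot F$. The basis
in~\eqref{eq:basis} shows that $C(\Lambda)$ is exact. If $\Lambda$ is invertible,
then $\chi(C(\Lambda))=-[\Lambda]$.

\begin{lemma}\label{lem:homology}
For every subgroup $H$ of $G$, the complex $C(\Lambda)^H$ is exact in positive
degrees. The subgroup $\deg(\Lambda^H)$ is $\Z$ if $\Delta(H)=\emptyset$, and is
$2\Z$ otherwise.
\end{lemma}

\begin{proof}
The first assertion follows from the left exactness of invariants and from
$H^1(H,\Z[\Delta])=0$. If $\Delta(H)=\emptyset$, then $K$ and $F$ span
$\Lambda_H\otimes\Q$, where $K$ now denotes the canonical class of the contracted
surface. Hence $H$ acts trivially on $\Lambda_H$, which contains a class of
degree $1$. If $\delta\in\Delta(H)$, then $\deg y=2\,y\cdot\ell_\delta$ for all
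$y\in\Lambda^H$, and $\deg K=-2$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\Lambda$ and $\Lambda'$ be invertible conic $G$-lattices, with sets of fibers
$\Delta$ and $\Delta'$. Suppose that, for every subgroup $H$ of $G$, the set
$\Delta(H)$ is empty if and only if $\Delta'(H)$ is. Then $[\Lambda]=[\Lambda']$ in
$U(G)$.
\end{proposition}

\begin{proof}
We construct a chain map $f:C(\Lambda)\to C(\Lambda')$ that is the identity in
degree $0$. Write $\Lambda$ as a direct summand of $P=\bigoplus_j\Z[G/H_j]$, with
projection $q:P\to\Lambda$. By Lemma~\ref{lem:homology}, we have
$\deg(\Lambda^{H_j})=\deg((\Lambda')^{H_j})$. Hence $\deg\circ\,q$ lifts to a
$G$-homomorphism $P\to\Lambda'$, and we let $f_1$ be its restriction to $\Lambda$.
By the same lemma, $\Hom_G(M,C(\Lambda'))$ is exact in positive degrees for every
permutation lattice $M$. So $f_1$ lifts successively to $f_2$ and $f_3$.

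For every $H$, the map $f^H$ is a quasi-isomorphism by Lemma~\ref{lem:homology}.
The cone of $f$ is therefore contractible by Lemma~\ref{lem:sylow}, and we get
$\chi(C(\Lambda))=\chi(C(\Lambda'))$.
\end{proof}

\begin{theorem}\label{thm:conic}
For a conic $G$-lattice $\Lambda$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Lambda$ satisfies {\rm (H1)};
\item[(b)] $|\Delta(Q)|\le3$ for a Sylow $2$-subgroup $Q$ of $G$;
\item[(c)] $\Lambda$ is invertible;
\item[(d)] $\Lambda$ is stably permutation.
\end{itemize}
\end{theorem}

\begin{proof}
We have (d)$\Rightarrow$(c)$\Rightarrow$(a) by~\eqref{eq:impl}, and
(a)$\Rightarrow$(b) by Proposition~\ref{prop:2group}. Assume (b). Then
$|\Delta(Q)|\le3$ for every $2$-subgroup $Q$, and $\Delta(S)=\emptyset$ for every
subgroup $S$ of odd order. By~\eqref{eq:contract} and Lemma~\ref{lem:three}, the
restriction of $\Lambda$ to any Sylow subgroup is stably permutation. Hence
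$\Lambda$ is invertible by Lemma~\ref{lem:sylow}.

Let $\PPP$ be the set of $2$-subgroups $Q$ with $\Delta(Q)\ne\emptyset$. To prove
(d), we apply Theorem~\ref{thm:local} to $\PPP$ and $C(\Lambda)$. Condition (i)
follows from Lemmas~\ref{lem:homology} and~\ref{lem:sylow}. To verify (ii), we may
replace $G$ by the subgroup in question. Thus we assume that some $R\in\PPP$ is
normal in $G$, and we have to show that $[\Lambda]=0$.

The set $\Sigma:=\Delta(R)$ is $G$-stable, and has two or three elements
by~\eqref{eq:notone}. Let $Q\in\PPP$. Then $\Delta(Q)$ and $\Sigma$ both have at
least two elements, and both lie in $\Delta(QR)$, which has at most three. So they
meet. By~\eqref{eq:union}, for every subgroup $H$ we obtain
\begin{equation}\label{eq:meet}
\Delta(H)\ne\emptyset\;\Longleftrightarrow\;\Delta(H)\cap\Sigma\ne\emptyset .
\end{equation}

We let $G$ act on three pairs as follows. If $|\Sigma|=3$, we take the components
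of the fibers in $\Sigma$. For a Sylow $2$-subgroup $Q$ we then have
$\Delta(Q)=\Sigma$, so that $\varepsilon_\Sigma$ is trivial on $Q$
by~\eqref{eq:notone}, and hence on $G$. If $|\Sigma|=2$, we take the components of
the fibers in $\Sigma$, together with a third pair on which $G$ acts through
$\varepsilon_\Sigma$. In both cases $G$ acts by even permutations.
Lemma~\ref{lem:three} provides a conic $G$-lattice $\Lambda'$ with three fibers
that realizes this action, and $\Lambda'$ is a permutation lattice.

Let $\Delta'\supset\Sigma$ be its set of fibers. By construction, we have
$\Delta'(H)\cap\Sigma=\Delta(H)\cap\Sigma$. If $\Delta'(H)$ is not empty, then it
meets $\Sigma$ by~\eqref{eq:notone}. In view of~\eqref{eq:meet},
Proposition~\ref{prop:compare} applies, and gives $[\Lambda]=[\Lambda']=0$.
\end{proof}

\begin{remark}
Yang~\cite{Yang} observed that (H1) for a conic bundle can be tested on a Sylow
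$2$-subgroup. He also determined the cyclic groups with (H1), and showed that a
relatively minimal conic bundle with (H1) has at most three orbits of singular
fibers. For quartic del Pezzo surfaces, the equivalence of (a) and (d) is known;
see~\cite{KST} and~\cite{TZ}.
\end{remark}

\begin{remark}
The groups in Theorem~\ref{thm:conic} need not be solvable. Let $q\equiv1\pmod 8$
be a prime power, and let $G=\mathrm{PSL}_2(\F_q)$ act on
$(\F_q^2\sm\{0\})/\F_q^{\times2}$, which is a double cover of $\P^1(\F_q)$. Since
$G$ is perfect, it embeds in the Weyl group $W(D_{q+1})$, and so acts on the conic
lattice with $q+1$ fibers. An element twists a fiber exactly when it has a
non-square eigenvalue on the corresponding line. Hence $G$ twists every fiber. A
Sylow $2$-subgroup consists of diagonal and antidiagonal matrices, and the
eigenvalues $\pm\sqrt{-1}$ of the latter are squares. It therefore twists only the
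fibers $0$ and $\infty$, and the lattice is stably permutation.
\end{remark}

\section{Del Pezzo surfaces}
The blow-up of a closed point adds a permutation summand to $\Pic(\ol X)$. It
therefore affects none of the conditions in~\eqref{eq:impl}, and we can work with
minimal surfaces. We use the following two classification theorems.

\begin{theorem}[Manin, Iskovskikh; see \cite{Isk}, \cite{MT}]\label{thm:MI}
Let $X$ be a minimal surface with a $k$-point. Then either $X$ is a del Pezzo
surface of Picard number $1$, or $X$ is a conic bundle over $\P^1$ of Picard number
$2$. If $K_X^2\ge5$, then $X$ is rational over $k$.
\end{theorem}

In the second case, $\Pic(\ol X)$ is a conic $G_X$-lattice with $8-K_X^2$ fibers,
and $\Delta(G_X)=\Delta$. We denote by $\mathfrak C_n$ the cyclic group of order
$n$, by $\mathfrak D_n$ the dihedral group of order $2n$, and by $\mathfrak F_p$
the affine group of the line over $\F_p$.

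\begin{theorem}[Tschinkel--Yang \cite{TY}]\label{thm:TY}
Let $X$ be a del Pezzo surface of Picard number $1$ with a $k$-point. Suppose that
$K_X^2\le3$ and that $X$ satisfies {\rm (H1)}. Then $K_X^2=2$, and $G_X$ is
isomorphic to $\mathfrak D_7$, $\mathfrak F_7$, $\mathfrak D_{15}$ or
$\mathfrak C_3\rtimes\mathfrak F_5$.
\end{theorem}

This theorem was obtained by a computer enumeration of subgroups of the Weyl groups
$W(E_6)$, $W(E_7)$ and $W(E_8)$. It is the only computer-aided result that we use.

\begin{proposition}\label{prop:deg2}
Let $X$ be as in Theorem~\ref{thm:TY}. Then $\Pic(\ol X)$ is stably permutation.
\end{proposition}

\begin{proof}
We put $\Lambda:=\Pic(\ol X)$ and $G:=G_X$. The orthogonal complement $E$ of $K_X$
is a root lattice of type $E_7$, the sum $\Z K_X\oplus E$ has index $2$ in
$\Lambda$, and $G\subset W(E_7)$. Each of the four groups has a normal cyclic
subgroup $\langle c\rangle$ of order $7$ or $15$. It also has a normal subgroup $N$
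of odd order such that $G/N$ is cyclic of order $2$ or $4$.

The lattice $E$ contains a root lattice $A$ of type $A_7$ with index $2$, and $A$
is preserved by the subgroup $W(A_7)\times\{\pm1\}=\SSS_8\times\{\pm1\}$ of
$W(E_7)$. By~\cite{Carter}, the group $W(E_7)$ has a single conjugacy class of
elements of order $7$ and a single class of elements of order $15$, with
centralizers of order $14$ and $30$ respectively. Hence we may assume that
$c\in\SSS_8$, and the normalizer of $\langle c\rangle$ in $W(E_7)$ has order at
most $14\cdot6$ or $30\cdot8$. Its normalizer in $\SSS_8\times\{\pm1\}$ is
$\mathfrak F_7\times\{\pm1\}$ or $\SSS_3\times\mathfrak F_5\times\{\pm1\}$, which
already has order $84$ or $240$. Therefore $G\subset\SSS_8\times\{\pm1\}$.

Let $\Omega:=\{1,\dots,8\}$, and let $\Z^-$ be the lattice of rank $1$ on which $G$
acts through the factor $\{\pm1\}$. We put $B:=\Z[\Omega]\otimes\Z^-$. There are
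exact sequences of $G$-lattices
$$
0\to B\to\Z[\Omega\times\{\pm1\}]\to\Z[\Omega]\to0,\qquad
0\to A\to B\to\Z^-\to0 .
$$
The first shows that $B$ is quasi-permutation. The second splits over $\Z[1/2]$,
since $|\Omega|=8$, and $N$ acts trivially on $\Z^-$. Hence $A$ is
quasi-permutation by Lemma~\ref{lem:odd}. The quotient $\Lambda/(\Z K_X\oplus A)$
has a $G$-stable filtration with two quotients of order $2$, so that $N$ acts
trivially on it. Using Lemma~\ref{lem:odd} again, we obtain an exact sequence
$0\to\Lambda\to P\to P'\to0$ with permutation lattices $P$ and $P'$. It splits,
because $\Ext^1_G(\Z[G/H],\Lambda)=H^1(H,\Lambda)=0$ for every subgroup $H$.
\end{proof}

Del Pezzo surfaces of degree $4$ are covered by the previous section. Indeed, let
$X$ be such a surface, and let $e$ be the exceptional class of the blow-up of
$\ol X$ at a general point. The blow-up is a cubic surface, on which $-K_X-2e$ is
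the class of a pencil of conics with five singular members. If we let $G_X$ fix
$e$, then
\begin{equation}\label{eq:deg4}
\Pic(\ol X)\oplus\Z e\quad\text{is a conic $G_X$-lattice with five fibers.}
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective geometrically rational surface over a perfect field.
Then the following are equivalent:
\begin{itemize}
\item[(a)] $X$ satisfies {\rm (H1)};
\item[(b)] $\Pic(\ol X)$ is invertible;
\item[(c)] $\Pic(\ol X)$ is stably permutation.
\end{itemize}
\end{theorem}

\begin{proof}
By~\eqref{eq:impl}, it suffices to deduce (c) from (a). We replace $k$ by the
perfect closure of $k(X)$. Since $k$ is algebraically closed in this field, neither
$G_X$ nor the lattice $\Pic(\ol X)$ changes. We may thus assume that $X$ has a
$k$-point, and then that $X$ is minimal.

If $X$ is a conic bundle, we apply Theorem~\ref{thm:conic}. Otherwise, $X$ is a del
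Pezzo surface of Picard number $1$ by Theorem~\ref{thm:MI}. If $K_X^2\ge5$, then
$X$ is rational, and (c) holds. If $K_X^2=4$, we apply Theorem~\ref{thm:conic}
to~\eqref{eq:deg4}. If $K_X^2\le3$, we apply Proposition~\ref{prop:deg2}.
\end{proof}

\section{Applications}
We begin with a case of the conjecture of Tschinkel and Yang.

\begin{theorem}\label{thm:normal}
Let $X$ be a surface with a $k$-point. Suppose that $G_X$ has a normal Sylow
$2$-subgroup. Then the following are equivalent:
\begin{itemize}
\item[(a)] $X$ satisfies {\rm (H1)};
\item[(b)] $X$ is stably rational over $k$;
\item[(c)] $X$ is rational over $k$.
\end{itemize}
\end{theorem}

\begin{proof}
Only (a)$\Rightarrow$(c) requires a proof. The splitting group of a minimal model
of $X$ is a quotient of $G_X$, so we may assume that $X$ is minimal. By
Theorem~\ref{thm:MI}, it is enough to show that $K_X^2\ge5$. Let $Q$ be the Sylow
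$2$-subgroup of $G_X$. For any conic $G_X$-lattice with (H1), we have
$$
|\Delta(G_X)|=|\Delta(Q)|\le3
$$
by~\eqref{eq:union} and Proposition~\ref{prop:2group}. If $X$ is a conic bundle,
this gives $K_X^2=8-|\Delta(G_X)|\ge5$.

Let $X$ be a del Pezzo surface of Picard number $1$. If $K_X^2=4$, then the
invariants of the lattice~\eqref{eq:deg4} have rank $2$. By~\eqref{eq:contract},
all five fibers then belong to $\Delta(G_X)$, which is impossible. The case
$K_X^2\le3$ is excluded by Theorem~\ref{thm:TY}, because none of the four groups
listed there has a normal Sylow $2$-subgroup.
\end{proof}

\begin{remark}
Theorem~\ref{thm:normal} applies whenever $G_X$ is nilpotent. For cyclic $G_X$ it
is due to Colliot-Th\'el\`ene~\cite{CT}. Some hypothesis on $G_X$ is needed for
(c), since the stably rational non-rational surfaces of~\cite{BCTSS} have splitting
group $\SSS_3$.
\end{remark}

A surface $X$ is \emph{universally $\CH_0$-trivial} if the degree map
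$\CH_0(X_L)\to\Z$ is bijective for every field $L\supset k$.

\begin{corollary}\label{cor:CH}
For a surface $X$ with a $k$-point, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ satisfies {\rm (H1)};
\item[(b)] for every prime $p$, the surface $X$ becomes rational over a finite
extension of $k$ of degree prime to $p$;
\item[(c)] $X$ is universally $\CH_0$-trivial.
\end{itemize}
\end{corollary}

\begin{proof}
We obtain (b) from (a) by applying Theorem~\ref{thm:normal} over the fixed field of
a Sylow $p$-subgroup of $G_X$. Under (b), restriction and push-forward show that
the kernel of $\CH_0(X_L)\to\Z$ is annihilated by integers with greatest common
divisor $1$, and (c) follows. Finally, a surface with a zero-cycle of degree $1$
and with torsion-free $\CH_0(X_{k(X)})$ has invertible Picard lattice, by
Gille~\cite{Gille} and the appendix to that paper by Colliot-Th\'el\`ene. Thus (c)
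implies (a).
\end{proof}

A \emph{universal torsor} over $X$ is a torsor under the torus $T$ with character
lattice $\Pic(\ol X)$ whose type is the identity of $\Pic(\ol X)$. It exists when
$X$ has a $k$-point~\cite{CTS87}.

\begin{corollary}\label{cor:torsor}
If a surface $X$ satisfies {\rm (H1)}, then every universal torsor $\TTT$ over $X$
is stably birational to $X$ over $k$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we have $T\times R\cong R'$ for some tori $R$ and $R'$
whose character lattices are permutation lattices. These two tori are rational, and
they have no non-trivial torsors over any field. Hence $\TTT$ is birational to
$X\times T$, and $\TTT\times R$ is birational to $X\times R'$.
\end{proof}

\begin{remark}
Colliot-Th\'el\`ene and Sansuc asked whether a universal torsor over a surface is
stably rational when it has a $k$-point~\cite[\S2.8]{CTS87}. Scavia, Tschinkel and
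Zhang~\cite{STZ} have answered this question in the negative.
Corollary~\ref{cor:torsor} shows that the conjecture of Tschinkel and Yang is
exactly the special case of the question in which $X$ satisfies (H1). By
Theorem~\ref{thm:main} and Corollary~\ref{cor:CH}, a counterexample to the
conjecture could be detected neither by the similarity class of its Picard lattice
nor by its zero-cycles.
\end{remark}

Our last application concerns finite subgroups of the plane Cremona group. For
these, condition (H1) was studied by Prokhorov~\cite{Prokhorov} as an obstruction
to stable linearizability.

\begin{corollary}
Let a finite group $G$ act on a smooth projective rational surface $X$ over $\C$.
If the $G$-lattice $\Pic(X)$ satisfies {\rm (H1)}, then it is stably permutation.
\end{corollary}

\begin{proof}
Let $V$ be a faithful complex representation of $G$, and put $k:=\C(V)^G$. The
twist of $X$ by the $G$-extension $\C(V)/k$ is a surface over $k$. Its geometric
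Picard lattice is $\Pic(X)$, on which $\Gal(\ol k/k)$ acts through its surjection
onto $G$. Hence Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
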